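\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Mi}{\overline{\mathcal{M}}^{\,\mathrm{irr}}}
\newcommand{\Bb}{\overline{\mathcal{B}}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{The class of the locus of irreducible bielliptic curves in genus at most $11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

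\begin{abstract}
We give a closed formula for the cohomology class of the bielliptic locus on the moduli space of irreducible stable curves of genus $g\le 11$. No such formula exists in genus $12$ or $13$. The formula comes from a statement valid in all genera and degrees: after an explicit boundary correction, the classes of the $d$-elliptic loci on a partial compactification of $\A_g$ are the coefficients of a modular form. We prove this by testing the classes on products. In genus $3$ the result gives the class of the bielliptic locus on the whole of $\Mb_3$.
\end{abstract}
\maketitle

\section{The main result}

A smooth curve of genus $g\ge2$ is \emph{$d$-elliptic} if it has a map of degree $d$ to a curve of genus $1$, and \emph{bielliptic} if $d=2$. Let $\Bb_g\subset\Mb_g$ be the closure of the bielliptic locus. Its codimension is $g-1$. Faber and Pagani \cite{FP} posed the problem of writing $[\Bb_g]$ in terms of standard classes, and treated $g=2,3$. (Their coefficients in genus $3$ were later corrected by van Zelm; see \cite[\S1]{Lian}.) Schmitt and van Zelm \cite{SvZ} computed the class in genus $4$, and Lian \cite{Lian} computed all the $d$-elliptic classes in genus $2$ and $3$. For $5\le g\le 11$ the class vanishes on the interior $\M_g$ (see \cite{CL,GGI}), but we know of no published formula for its boundary terms. For $g\ge12$ it is not tautological \cite{vZ}.

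We give one formula for all $g\le11$ on the open substack $\Mi_g\subset\Mb_g$ of irreducible curves, with any number of nodes. Let $\iota_r\colon\Mb_{g-r,2r}\to\Mb_g$ glue $r$ pairs of points $p_i,p_i'$, with cotangent classes $\psi_i,\psi_i'$. For integers $k_i\ge1$ put
\[
[k_1,\dots,k_r\,|\,\alpha]=\iota_{r*}\Big(\alpha\prod_{i=1}^r\frac{1}{(k_i-1)!}\Big(\frac{\psi_i+\psi_i'}{2}\Big)^{k_i-1}\Big).
\]
We omit $\alpha$ when it is $1$, and $1^j$ stands for $j$ entries equal to $1$. Let
\[
G_{2k}=\tfrac12\zeta(1-2k)+\sum_{d\ge1}\sigma_{2k-1}(d)q^d,\qquad \Delta=q\prod_{n\ge1}(1-q^n)^{24}.
\]
For $2\le h\le11$ choose any rational modular form $\epsilon_h$ for $\mathrm{SL}_2(\Z)$ of weight $26-2h$ with constant term $1$. Write $\langle F\rangle_h$ for the constant term of $\epsilon_hF/\Delta^2$.

\begin{theorem}\label{main}
For $3\le g\le11$, the following equality holds in $H^{2g-2}(\Mi_g,\Q)$:
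\begin{align*}
[\Bb_g]=\sum_{h=2}^g\frac{1}{(-24)^{g-h}(g-h)!}\Bigg\{&
\sum_{r\ge1}\ \sum_{\substack{k_1+\dots+k_r=h-1\\ k_i\ge2}}
\frac{\langle G_2G_{2k_1}\cdots G_{2k_r}\rangle_h}{r!}\,[1^{g-h},k_1,\dots,k_r]\\
&+\frac{(-1)^h\langle G_2^h\rangle_h}{(h-1)!}\,[1^{g-1}]
-\frac{(-1)^h}{24}\sum_{n=2}^h\frac{\langle G_2^{h-n}\rangle_h}{(h-n)!}\,[1^{g-n}\,|\,\lambda_{n-1}]\Bigg\}.
\end{align*}
\end{theorem}

We deduce this from a theorem on principally polarized abelian varieties. Let $Z_{g,d}$ be the stack of homomorphisms $\phi\colon E\to A$, where $E\in\A_1$, $A\in\A_g$ and $\phi^\vee\phi=d$. It is finite over $\A_g$, with image of codimension $g-1$. Section \ref{comp} recalls a partial compactification $\A_g'$ and defines commuting operators
\[
D_k\colon H^{*}(\A'_{g-1})\to H^{*+2k}(\A'_g).
\]
The Torelli map to $\A_g'$ is defined on $\Mb_g$ outside a locus of codimension $3$. Let $C_{g,d}\in H^{2g-2}(\A_g')$ be the class of the closure of the cycle $Z_{g,d}$, and put
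\[
C_{g,0}=\frac{(-1)^g}{24}\lambda_{g-1},\qquad C_g=\sum_{d\ge0}C_{g,d}\,q^d,
\]
\[
Q_g=\sum_{r\ge0}\frac1{r!}\sum_{\substack{k_1+\dots+k_r=g-1\\k_i\ge2}}G_{2k_1}\cdots G_{2k_r}\;D_{k_1}\cdots D_{k_r}(1).
\]
Thus $C_1=G_2$, $Q_1=1$, $Q_2=0$, and $C_{g,1}$ is the class of the closure of $\A_1\times\A_{g-1}$.

\begin{theorem}\label{modular}
For every $g\ge1$, the series
\[
M_g=\sum_{r=0}^{g-1}\frac{(-G_2)^r}{r!}\,D_1^r\,C_{g-r}\;-\;G_2\,Q_g
\]
is a modular form of weight $2g$ for $\mathrm{SL}_2(\Z)$ with values in $H^{2g-2}(\A_g',\Q)$.
\end{theorem}

Theorem \ref{modular} is proved in Section \ref{tests}.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{modular}, the series $\epsilon_hM_h/\Delta^2$ is modular of weight $2$ and holomorphic away from the cusp. So $\langle M_h\rangle_h=0$ by the residue theorem, and
\[
\sum_{h=2}^g\frac{D_1^{g-h}\langle M_h\rangle_h}{(-24)^{g-h}(g-h)!}=0.
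\]
Fix $n\ge2$. The classes $C_{n,d}$ with $d\ge3$ do not occur in this sum. The constant term of $G_2$ is $-1/24$, so the coefficient of $D_1^{g-n}C_{n,2}$ is
\[
\sum_{h=n}^g\frac{1}{(-24)^{g-h}(g-h)!}\cdot\frac{1}{24^{h-n}(h-n)!}.
\]
This equals $1$ if $n=g$ and $0$ otherwise. Put $c_1=G_2$ and $c_n=C_{n,0}+C_{n,1}q$ for $n\ge2$. We obtain, on $\A_g'$,
\begin{equation}\label{onAg}
C_{g,2}=\sum_{h=2}^g\frac{D_1^{g-h}}{(-24)^{g-h}(g-h)!}
\Big\langle G_2Q_h-\sum_{n=1}^h\frac{(-G_2)^{h-n}}{(h-n)!}D_1^{h-n}c_n\Big\rangle_h .
\end{equation}
Now pull back to $\Mi_g$. By Proposition \ref{torelli}, the left side becomes $[\Bb_g]$. By \eqref{Dcurves} and the same proposition, the terms containing $C_{n,1}$ with $n\ge2$ vanish. The other terms become those of the statement, again by \eqref{Dcurves}.
\end{proof}

The same method applies in every degree. Inverting the definition of $M_g$ gives
\begin{equation}\label{inverse}
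C_g=\sum_{h=1}^g\frac{G_2^{g-h}}{(g-h)!}\,D_1^{g-h}\big(M_h+G_2Q_h\big).
\end{equation}
A modular form of weight at most $22$ is determined by its first two coefficients. Those of $M_h$ involve only $\lambda$-classes, the operators $D_k$ and the classes $C_{n,1}$. So for $g\le11$, equation \eqref{inverse} computes the class of the $d$-elliptic locus in $\Mi_g$ for all $d$.

In genus $3$, a locus of codimension $3$ can be ignored, and Theorem \ref{modular} gives the full class sought in \cite{FP}. Let $\xi\colon\Mb_{2,1}\times\Mb_{1,1}\to\Mb_3$ be the gluing map and $\pi$ the projection of its source to $\Mb_2$. Let $\delta_{00}$ be the class of the closure of the locus of irreducible curves with two nodes.

\begin{corollary}\label{three}
In the rational Chow group $A^2(\Mb_3)$ we have
\[
[\Bb_3]=315\lambda_1^2-\frac{75}{2}\lambda_1\delta_0+\frac{15}{8}\delta_0^2-\frac{19}{8}\delta_{00}-\xi_*\pi^*(60\lambda_1-3\delta_0).
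\]
\end{corollary}

This is proved in Section \ref{low}, where we also show that $[\Bb_g]$ is not tautological on $\Mi_g$ for $g=12$ and $13$.

For $g\ge4$ our results fall short of a complete answer in two ways. They are statements in cohomology, and they do not determine the terms of $[\Bb_g]$ supported on reducible curves. Formula \eqref{onAg} does hold outside codimension $3$ in $\Mb_g$, but its left side also counts reducible curves whose Jacobian is bielliptic.

Theorem \ref{modular} extends to the boundary the following result, which we use in the proof. It was conjectured by Greer and Lian.

\begin{theorem}[{Garc\'ia, Greer and Iribar L\'opez \cite[Theorem A]{GGI}; see also \cite{Yao}}]\label{ggi}
Let $\Theta_h$ be the restriction of $C_h$ to $\A_h$. For $h\ge2$, the series $\Theta_h$ is a modular form of weight $2h$ with values in $H^{2h-2}(\A_h,\Q)$.
\end{theorem}

The factor $\exp(-G_2D_1)$ in $M_g$ is modelled on the holomorphic anomaly equation of Oberdieck and Pixton \cite{OP} for a fixed elliptic curve. The term $G_2Q_g$ is needed because our elliptic curve varies. Its shape is suggested by Pixton's formula for the double ramification cycle \cite{JPPZ}. Quasimodularity of the $d$-elliptic classes was conjectured by Lian \cite{Lian}.

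We work over $\mathbb{C}$, with rational coefficients and with stack classes.

\section{A partial compactification of $\A_g$}\label{comp}

Let $\A_g'$ be the toroidal partial compactification whose cones are the $\mathrm{GL}_g(\Z)$-translates of $\langle x_1^2,\dots,x_r^2\rangle$, for $0\le r\le g$. We recall its standard properties from \cite[Chapters III and IV]{FC} and \cite{GHT}.

The stack $\A_g'$ is smooth, and its boundary has normal crossings. It carries a semiabelian scheme whose Lie algebra is the dual of the Hodge bundle $\E$. A point has \emph{rank} $r$ if it lies on exactly $r$ branches of the boundary. Write $\A_g^{\le r}$ for the locus of rank at most $r$.

Near a point of rank $r$, represent an abelian variety as $\mathbb{C}^g/(\Z^g+\Omega\Z^g)$. Local coordinates are $t_i=\exp(2\pi\sqrt{-1}\,\Omega_{ii})$ for $i\le r$, together with the other entries of $\Omega$, which we call \emph{bounded}. The vanishing cycles are the first $r$ basis vectors of $\Z^g$. Block diagonal matrices define product maps $\A_h'\times\A_k'\to\A'_{h+k}$. These are transversal to the boundary strata and have normal bundle $\E_h^\vee\otimes\E_k^\vee$.

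Let $\partial_r\colon\Y_r\to\A_g'$ parameterize points together with an ordered choice of $r$ boundary branches through them and a sign for each of the corresponding vanishing cycles. Deleting these $r$ rows and columns of $\Omega$ defines a smooth map $\rho_r\colon\Y_r\to\A'_{g-r}$. Write $-2\theta_i$ for the first Chern class of the normal bundle of the $i$th branch. We drop the indices when $r=1$.

Let $\mathcal{X}_h\to\A_h$ be the universal abelian variety, with $h=g-r$. The part $\Y_r^\circ$ of $\Y_r$ over $\A_h$ is the torus bundle over the fibre power $\mathcal{X}_h^r$ given by the Poincar\'e bundles of the $\binom r2$ pairs of factors. On it, $\theta_i$ is the symmetric theta class of the $i$th factor, trivial along the zero section. In particular $\Y^\circ=\mathcal{X}_{g-1}$.

\begin{definition}
For $k\ge1$ and $\alpha\in H^*(\A'_{g-1})$, put $D_k\alpha=\partial_*\big(\rho^*\alpha\cdot\theta^{k-1}/(k-1)!\big)$.
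\end{definition}

Smooth base change gives
\[
D_{k_1}\cdots D_{k_r}\alpha=\partial_{r*}\Big(\rho_r^*\alpha\prod_{i=1}^r\frac{\theta_i^{k_i-1}}{(k_i-1)!}\Big),
\]
so the operators $D_k$ commute.

The Torelli map extends to a morphism from $\Mb_g$ to the second Voronoi compactification \cite{Al}. It sends a curve to $\A_g'$ when no edge of its dual graph lies on two different cycles. The other curves have at least three nodes, so they form a locus of codimension $3$. At an irreducible curve, the functions $t_i$ pull back to smoothing parameters of the nodes. Hence on $\Mi_g$ we have
\begin{equation}\label{Dcurves}
\Tor^*D_{k_1}\cdots D_{k_r}\alpha=[k_1,\dots,k_r\,|\,\Tor^*\alpha].
\end{equation}

\section{The $d$-elliptic locus near the boundary}

Let $\nu\colon\Zb_{g,d}\to\A_g'$ be the normalization of $\A_g'$ in $Z_{g,d}$, so that $C_{g,d}=\nu_*(1)$. Let $\LL$ be the Hodge bundle of the curve $E$.

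Write $E=\mathbb{C}/(\Z+\tau\Z)$. A homomorphism $\phi$ sends $1$ to $b+\Omega b'$ and $\tau$ to $c+\Omega a$, for vectors $a,b,b',c\in\Z^g$. The corresponding branch of $Z_{g,d}$ has equations
\begin{equation}\label{branch}
\Omega(a-\tau b')+c=\tau b .
\end{equation}

\begin{lemma}\label{local}
The stack $\Zb_{g,d}$ is smooth, and $E$ defines a morphism $\Zb_{g,d}\to\overline{\A}_1$. A point of $\Zb_{g,d}$ over a point of rank $r$ is of one of the following two types.
\begin{enumerate}[(A)]
\item The curve $E$ stays smooth, and $\phi$ extends to a homomorphism to the semiabelian variety. Locally, $\Zb_{g,d}$ is cut out in $\A_g'\times\A_1$ by a section of $\E^\vee\otimes\LL^\vee$. This section is transversal to zero for each fixed $E$.
\item The curve $E$ degenerates. In \eqref{branch} we may take $b'=0$, and then $a\cdot b=d$. There is a nonempty set $I\subset\{1,\dots,r\}$ such that $a_ib_i>0$ for $i\in I$, $b_j=0$ for $j\notin I$, and $a_j=0$ for $j\in\{1,\dots,r\}\setminus I$.
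\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the lattice spanned by the vanishing cycles. As we approach the boundary point, their lengths for the polarization tend to $0$, while the lengths of lattice vectors outside $W$ stay bounded below. The endomorphism $\phi\phi^\vee$ has operator norm $d$, so it preserves $W$. As $W$ is isotropic, $\phi^\vee W$ has rank $0$ or $1$.

Suppose that $\phi^\vee W=0$. Then the image of $\phi$ is orthogonal to $W$, which means that $a_i=b_i'=0$ for $i\le r$. So \eqref{branch} involves only bounded entries. Its last $g-r$ rows define a homomorphism of degree $d$ from $E$ to an abelian variety that stays in a compact subset of $\A_{g-r}$. Thus $E$ does not degenerate. The equations say that the composite $\LL\to H_1(E)\otimes\mathbb{C}\to W^\perp\otimes\mathbb{C}\to\E^\vee$ vanishes. The vector $a-\tau b'$ is nonzero and is supported in the last $g-r$ coordinates. Hence the equations are independent as functions of the bounded entries. This is type (A).

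Suppose that $\phi^\vee W$ has rank $1$. Take a generator of its saturation as the first basis vector of $H_1(E)$. Its image under $\phi$ lies in $W$, so $b'=0$ and $b_j=0$ for $j>r$. We have $a\cdot b=d>0$. For $i\le r$, row $i$ of \eqref{branch} says that $a_i\Omega_{ii}-b_i\tau$ is bounded. Since $\operatorname{Im}\Omega_{ii}\to\infty$, it follows that $\operatorname{Im}\tau\to\infty$, and that for each $i\le r$ either $a_ib_i>0$ or $a_i=b_i=0$. This defines $I$.

Put $t=\exp(2\pi\sqrt{-1}\,\tau)$. The rows in $I$ express $t_i$ as a unit times $t^{b_i/a_i}$. The other rows are affine equations in the bounded entries. They are independent, because for $i\in I$ and $j\notin I$ the entry $\Omega_{ji}$ occurs in row $j$ and in no other row outside $I$. So the normalization has as coordinates a root of $t$, the $t_j$ with $j\notin I$, and some of the bounded entries. This is type (B).
\end{proof}

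The points of type (A) form a stack that is proper over $\A_g'\times\A_1$. Since $\A_1$ has the rational cohomology of a point, its class is an element
\[
P_{g,d}\in H^{2g}(\A_g'\times\A_1)=H^{2g}(\A_g').
\]
This is the class of the homomorphisms from a fixed elliptic curve. The bundle $\LL$ has degree $1/24$ on $\overline{\A}_1$, so
\begin{equation}\label{fixed}
P_{g,d}=24\,\nu_*c_1(\LL).
\end{equation}
We put $P_{g,0}=c_g(\E^\vee\otimes\LL^\vee)=(-1)^g\lambda_g$ and $P_g=\sum_{d\ge0}P_{g,d}\,q^d$.

\section{The bielliptic locus and the Torelli map}

For a smooth curve $C$, a point of $Z_{g,d}$ over its Jacobian is the same as a map of degree $d$ from $C$ to a curve of genus $1$ (compare \cite{GL}). Let $\mathcal{H}_{g,d}$ be the stack of such maps, and let $[\overline{\mathcal{H}}_{g,d}]$ be the closure of its image cycle. This is zero for $d=1$. For $d=2$ it equals $[\Bb_g]$ if $g\ge3$. It equals $2[\Bb_2]$ if $g=2$, because a general bielliptic curve then has two bielliptic involutions.

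\begin{proposition}\label{torelli}
For $g\ge2$ and $d\ge1$ we have $\Tor^*C_{g,d}=[\overline{\mathcal{H}}_{g,d}]$ on $\Mi_g$.
\end{proposition}

\begin{proof}
Let $C$ be smooth, and let $\eta\ne0$ be the pull-back of a differential on $E$. The conormal space of the corresponding branch of $Z_{g,d}$ lies in $\eta\cdot H^0(\omega_C)\subset\operatorname{Sym}^2H^0(\omega_C)$. The codifferential of the Torelli map is multiplication, which is injective on this subspace. So the intersection is transversal over $\M_g$.

It remains to show that the singular irreducible curves mapping to $\nu(\Zb_{g,d})$ form a locus of dimension less than $2g-2$. Consider curves with $r\ge1$ nodes, whose normalization $(\widetilde C,p_i,p_i')$ has genus $h=g-r$.

At a point of type (A) there is a map $f\colon\widetilde C\to E$ of degree $d$. As $f^*$ lifts to the generalized Jacobian, we have $f(p_i)=f(p_i')$ for all $i$. Such data depend on $2h-2+r=2g-2-r$ parameters.

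At a point of type (B), the rows of \eqref{branch} outside $I$ say, by Abel's theorem, that $\sum_{i\in I}a_i(p_i-p_i')$ is principal on the partial normalization at the nodes in $I$. So this is the divisor of a nonconstant function $f$ on $\widetilde C$, with $f(p_j)=f(p_j')$ at the other nodes. By the Riemann--Hurwitz formula, the pair $(\widetilde C,f)$ depends, up to scaling $f$, on $2h-3+2|I|$ parameters. Each remaining node adds one. The total is $2h-3+|I|+r\le2g-3$.
\end{proof}

\section{Pulling back to products}

\begin{proposition}\label{product}
Let $h,k\ge1$ and $g=h+k$.
\begin{enumerate}[(i)]
\item The pull-back of $P_g$ to $\A_h'\times\A_k'$ is $P_h\otimes P_k$.
\item The pull-back of $C_g$ to $\A_h\times\A_k'$ is $\Theta_h\otimes P_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A homomorphism from $E$ to a product is a pair $(\phi_1,\phi_2)$, and its degree is the sum of the two degrees $d_1,d_2$. The bundle and the section of Lemma \ref{local}(A) split accordingly. If $\phi_i\ne0$, the $i$th section is transversal to zero in the direction of the $i$th factor. If $\phi_i=0$, it vanishes identically and contributes the top Chern class of its bundle. So the pairs of degrees $(d_1,d_2)$ contribute $P_{h,d_1}\otimes P_{k,d_2}$.

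(ii) Recall that $\lambda_h=0$ on $\A_h$ \cite{vdG}. So $\lambda_{g-1}$ pulls back to $\lambda_{h-1}\otimes\lambda_k$, and the constant terms agree. For $d\ge1$, the fibre product of $\Zb_{g,d}$ with $\A_h\times\A_k'$ splits into open and closed parts according to the value of $d_1$.

At a point of type (B), the vector $b$ has no component in the first block. The rows of \eqref{branch} in that block then force the same for $a$ and $c$, so $d_1=0$. Hence the parts with $d_1>0$ are of type (A). As in (i), such a part contributes the push-forward from $Z_{h,d_1}\times\A_k'$ of the pull-back of $P_{k,d-d_1}\in H^{2k}(\A_1\times\A_k')$. This is $C_{h,d_1}\otimes P_{k,d-d_1}$.

Now let $d_1=0$, and let $N$ be the off-diagonal block of $\Omega$. The rows of \eqref{branch} in the first block are $N(a-\tau b')=0$. The vector $a-\tau b'$ is nonzero, and it equals $a$ in type (B). The other rows are the equations of $\Zb_{k,d}$. So this part of the fibre product is the smooth stack $\A_h\times\Zb_{k,d}$. Its excess bundle is the quotient $\E_h^\vee\otimes\LL^\vee$ of $\E_h^\vee\otimes\E_k^\vee$ defined by $\phi^\vee$. Since $\lambda_h=0$ and $c_1(\LL)^2=0$, the top Chern class of this bundle is $(-1)^h\lambda_{h-1}c_1(\LL)$. By \eqref{fixed}, the contribution is $C_{h,0}\otimes P_{k,d}$.
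\end{proof}

\section{Test families}\label{tests}

We first construct a complete $k$-dimensional cycle $F_k$ in $\A_k^{\le1}$. Intersect $\dim\A_{k-1}$ general hyperplane sections of the Satake compactification of $\A_k$. The result meets the stratum $\A_{k-1}$ in a nonempty finite set and misses the smaller strata. Its inverse image in $\A_k^{\le1}$ is therefore complete, and it pulls back to a positive multiple of a fibre of $\mathcal{X}_{k-1}\to\A_{k-1}$. We scale it to get a class $F_k\in H_{2k}(\A_k^{\le1})$ such that
\begin{equation}\label{Fk}
\int_{F_k}\partial_*\beta=\int_A\beta
\end{equation}
for every class $\beta$ on $\mathcal{X}_{k-1}$, where $A$ is a fibre.

\begin{lemma}\label{eis}
We have $\int_{F_k}P_k=G_{2k}$.
\end{lemma}

\begin{proof}
Ekedahl and van der Geer \cite{EG} prove that on $\A_k^{\le1}$ the class $(-1)^k\lambda_k$ is $\zeta(1-2k)$ times the class of the locus of split extensions $\mathbb{G}_m\times A$. The zero section of $\mathcal{X}_{k-1}$ has degree $2$ over this locus. With \eqref{Fk}, this gives the constant term.

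For $d\ge1$ we compute $P_{k,d}$ as the fibre of $\Zb_{k,d}$ over the origin of the $t$-disc at the cusp of $\overline{\A}_1$. All its points are of type (B), with $I=\{1\}$. Choose the sign of the vanishing cycle so that $w=a_1$ and $n=b_1$ are positive. This lifts the fibre to $\Y$, and $wn=d$.

The last $k-1$ rows of \eqref{branch} say that the point of $\mathcal{X}_{k-1}$ is $w$-torsion. The first row says that $t^n=ut_1^w$, with $u$ a unit. A solution with $t\neq0$ determines a unique homomorphism with the given $b$. On this hypersurface, the divisor $t=0$ is $w$ times the locus $t=t_1=0$. Therefore
\[
P_{k,d}=\sum_{w\mid d}w\,\partial_*\big[\mathcal{X}_{k-1}[w]\big]\qquad\text{on }\A_k^{\le1}.
\]
By \eqref{Fk}, its degree on $F_k$ is $\sum_{w\mid d}w\cdot w^{2k-2}=\sigma_{2k-1}(d)$.
\end{proof}

\begin{definition}
Let $h\ge1$, let $\kk=(k_1,\dots,k_r)$ be a possibly empty sequence of positive integers with sum $|\kk|$, and let $g\ge h+|\kk|$. The \emph{test map}
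\[
T_{h,\kk}\colon H^*(\A_g')\to H^{*-2|\kk|}(\A_h)
\]
is the pull-back to $\A_h\times\A_{k_1}^{\le1}\times\dots\times\A_{k_r}^{\le1}\times\{A_0\}$, followed by integration over $F_{k_1}\times\dots\times F_{k_r}$. Here $A_0$ is any point of $\A_{g-h-|\kk|}$.
\end{definition}

Proposition \ref{product} and Lemma \ref{eis} give
\begin{equation}\label{TC}
T_{h,\kk}(C_g)=\Theta_h\,G_{2k_1}\cdots G_{2k_r}\qquad\text{if }g=h+|\kk|.
\end{equation}
We also have
\begin{equation}\label{TD}
T_{h,\kk}(D_j\alpha)=\sum_{i\,:\,k_i=j}T_{h,\kk\setminus i}(\alpha),
\end{equation}
where $\kk\setminus i$ is $\kk$ with its $i$th entry removed. Indeed, the product map is transversal to $\partial$, and the fibre product has one component for each $i$. On that component, $F_{k_i}$ is replaced by an abelian variety of dimension $k_i-1$, which $\rho$ contracts. The integral of $\theta^{j-1}/(j-1)!$ over it is $1$ if $j=k_i$ and $0$ otherwise.

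We now show that these tests determine an algebraic class. Let $\V$ be a polarizable variation of Hodge structure of weight $w$ on a smooth stack. By a \emph{Hodge class} in $H^p(\V)$ we mean a rational class of type $(\frac{p+w}2,\frac{p+w}2)$ in the lowest weight part $W_{p+w}H^p(\V)$. Classes of algebraic cycles are Hodge classes. By strictness and semisimplicity, a Hodge class in the image of a pull-back or a Gysin map is the image of a Hodge class.

For constant coefficients, a stronger form of the next lemma is due to Ta\"ibi \cite{HT}.

\begin{lemma}\label{hodge}
Let $\V$ be the local system on $\A_h$ attached to an irreducible representation $V$ of $\mathrm{Sp}_{2h}$, and let $p<2h-2$. If $V$ is nontrivial, then $H^p(\A_h,\V)$ contains no nonzero Hodge class. If $V$ is trivial, its Hodge classes are polynomials in the $\lambda_i$.
\end{lemma}

\begin{proof}
The map from $L^2$-cohomology to $H^p(\A_h,\V)$ is a morphism of mixed Hodge structures, and its image is the lowest weight part \cite[\S5]{HZ}. The $L^2$-cohomology is a sum of groups $H^p(\mathfrak{g},K;\Pi\otimes V)$, with $\Pi$ an irreducible unitary representation \cite{BC}. By Vogan and Zuckerman \cite{VZ}, each $\Pi$ that contributes is attached to a Levi subgroup
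\[
\textstyle\prod_iU(a_i,b_i)\times\mathrm{Sp}_{2h-2m}(\mathbb{R}),\qquad m=\sum_i(a_i+b_i).
\]
Its cohomology begins in degree $R=mh-\binom m2-\sum a_ib_i$.

If $m\ge2$, then $\sum a_ib_i\le m^2/4$ and $h\ge m$ give
\[
R-(2h-2)\ \ge\ (m-2)\big(h-\tfrac{3m}4-1\big)\ \ge\ \tfrac14(m-2)(m-4)\ \ge\ -\tfrac14 .
\]
So $R\ge2h-2$, and these representations do not contribute in degree $p$. If $m=1$, then $\Pi$ is holomorphic or antiholomorphic, and $V$ is a symmetric power $\operatorname{Sym}^w$ of the standard representation. The Hodge types are $(h+w+j,j)$ and their conjugates, so there are no Hodge classes. If $m=0$, then $\Pi$ and $V$ are trivial. The classes are then those of the invariant forms, which are polynomials in the Chern forms of $\E$.
\end{proof}

\begin{lemma}\label{lambda}
A polynomial of degree $j$ in the $\lambda$-classes that vanishes in $H^{2j}(\A_{j+1})$ vanishes in $H^{2j}(\A_h)$ for all $h$.
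\end{lemma}

\begin{proof}
We use the results of \cite{vdG}. By the relation $c(\E)c(\E^\vee)=1$, we may assume that the polynomial is a combination of square-free monomials in $\lambda_1,\dots,\lambda_j$. On a smooth toroidal compactification of $\A_{j+1}$, it is a push-forward from the normalized boundary, so its product with $\lambda_{j+1}$ is zero. By the proportionality theorem, the square-free monomials in $\lambda_1,\dots,\lambda_{j+1}$ are independent on that compactification. So the combination is trivial.
\end{proof}

\begin{proposition}\label{unique}
Let $\alpha\in H^{2g-2}(\A_g')$ be a Hodge class. If $T_{h,\kk}(\alpha)=0$ whenever $h+|\kk|=g$, then $\alpha=0$.
\end{proposition}

\begin{proof}
We show by induction on $r$ that $\alpha$ vanishes on $\A_g^{\le r}$. The case $r=0$ is the test with $\kk$ empty. The stratum of rank $g$ has codimension $g$ and can be ignored.

Let $1\le r\le g-1$, put $n=g-r$, and suppose that $\alpha$ vanishes on $\A_g^{\le r-1}$. On $\A_g^{\le r}$, the Gysin sequence gives $\alpha=\partial_{r*}\beta$ for a Hodge class $\beta\in H^{2n-2}(\Y_r^\circ)$. The lowest weight cohomology of a torus bundle is pulled back from its base. So $\beta$ comes from a Hodge class in
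\[
H^{2n-2}(\mathcal{X}_n^r)=\bigoplus_{p+s=2n-2}H^p(\A_n,R^s),
\]
where $R^s$ is the cohomology of the fibres, and the decomposition is by eigenspaces of the multiplication maps.

For $s>0$, Lemma \ref{hodge} applies. It shows that only the invariant part of $R^s$ contributes, with coefficients that are polynomials in the $\lambda$-classes. By the invariant theory of the symplectic group, the invariant part is generated by the $\theta_i$ and the Chern classes of the Poincar\'e bundles. The latter vanish on $\Y_r^\circ$. Hence
\[
\beta=\sum_{\kk=(k_1,\dots,k_r)}\rho_r^*\mu_\kk\prod_{i=1}^r\frac{\theta_i^{k_i-1}}{(k_i-1)!},\qquad \mu_\kk\in H^{2(g-1-|\kk|)}(\A_n),
\]
and $\mu_\kk$ is a polynomial in the $\lambda$-classes unless $\kk=(1^r)$. After averaging, we may assume that $\mu_\kk$ does not depend on the order of $\kk$.

Fix $\kk$ and put $h=g-|\kk|\ge1$. The test $T_{h,\kk}$ takes place in $\A_g^{\le r}$. The argument for \eqref{TD} gives
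\[
0=T_{h,\kk}(\alpha)=r!\;\mu_\kk\big|_{\A_h\times\{\mathrm{pt}\}}.
\]
If $\kk=(1^r)$, then $h=n$ and $\mu_\kk=0$. Otherwise $\mu_\kk$ is a polynomial of degree $h-1$ in the $\lambda$-classes, and it vanishes by Lemma \ref{lambda}. So $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modular}]
Let $h+|\kk|=g$, and let $m$ be the number of entries of $\kk$ equal to $1$. By \eqref{TC} and \eqref{TD},
\[
T_{h,\kk}\Big(\sum_r\frac{(-G_2)^r}{r!}D_1^rC_{g-r}\Big)
=\Theta_h\Big(\prod_{k_i\ge2}G_{2k_i}\Big)\sum_{r=0}^m\binom mr(-G_2)^rG_2^{m-r}.
\]
This is $\Theta_h\prod_iG_{2k_i}$ if $m=0$, and it is zero otherwise.

The class $T_{h,\kk}(1)$ vanishes unless $\kk$ is empty. So \eqref{TD} shows that $T_{h,\kk}(Q_g)=\prod_iG_{2k_i}$ if $h=1$ and $m=0$, and that $T_{h,\kk}(Q_g)=0$ otherwise. Since $\Theta_1=G_2$, we find
\[
T_{h,\kk}(M_g)=\begin{cases}\Theta_h\,G_{2k_1}\cdots G_{2k_r}&\text{if $h\ge2$ and all $k_i\ge2$,}\\0&\text{otherwise.}\end{cases}
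\]
By Theorem \ref{ggi}, this is always a modular form of weight $2g$.

Take a finite rational linear combination of Fourier coefficients that vanishes on all modular forms of weight $2g$. Applied to $M_g$, it gives an algebraic class all of whose tests vanish. This class is zero by Proposition \ref{unique}. Hence $M_g$ is a modular form of weight $2g$.
\end{proof}

\section{Low genus and the end of the range}\label{low}

For $2\le h\le5$, the form $M_h$ is its constant term times the normalized Eisenstein series of weight $2h$. The class $C_{g,2}-3C_{g,1}$ is that of the part of $\Zb_{g,2}$ where $\phi$ is generically injective. Expanding \eqref{inverse} gives
\begin{align*}
C_{2,2}-3C_{2,1}&=60\lambda_1-\tfrac32D_1(1),\\
C_{3,2}-3C_{3,1}&=630\lambda_2-\tfrac{75}4D_1\lambda_1+\tfrac{11}{64}D_1^2(1)-\tfrac{15}8D_2(1),\\
C_{4,2}-3C_{4,1}&=2520\lambda_3-\tfrac{441}4D_1\lambda_2+\tfrac{33}{16}D_1^2\lambda_1-\tfrac{29}{1536}D_1^3(1)-\tfrac3{64}D_1D_2(1)-\tfrac{21}4D_3(1).
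\end{align*}
Since $\Tor^*D_1(1)=2\delta_0$, the first line gives $2[\Bb_2]=60\lambda_1-3\delta_0=3\delta_0+12\delta_1$. This agrees with \cite[Proposition 2]{FP}.

\begin{proof}[Proof of Corollary \ref{three}]
The group $A^2(\Mb_3)$ injects into $H^4(\Mb_3)$ \cite{Fa}, and removing a locus of codimension $3$ does not change $H^4$. So we may pull back the second line above. We have
\[
2\lambda_2=\lambda_1^2,\qquad \Tor^*D_1^2(1)=8\delta_{00},\qquad \Tor^*D_2(1)=2\delta_{00}-\delta_0^2,
\]
the last by the self-intersection formula for the boundary. So the right side pulls back to the first four terms in the corollary.

We now identify the pull-back of the left side. By Proposition \ref{torelli} and its proof, the only component that meets $\Mi_3$ is $\Bb_3$. Consider a smooth curve $C$ of genus $2$ with a smooth elliptic tail. Its Jacobian contains an elliptic curve of degree $2$ exactly when $C$ is bielliptic. Finally, consider a general point of a codimension-$2$ stratum of reducible curves. By Lemma \ref{local}, any branch of $\Zb_{3,2}$ through its image comes from an isogeny onto a factor of dimension $1$, so $\phi$ is not injective on it. There is thus one further component, namely $\xi(\pi^{-1}\Bb_2)$, and it has codimension $2$.

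At a general point of this component, the conormal space of a branch is spanned by $\eta\eta'$ and $\eta\eta''$. Here $\eta$ is pulled back from $E$, the form $\eta'$ is a second differential on $C$, and $\eta''$ is a differential on the tail. The first product is a nonzero quadratic differential on $C$. The second pulls back to a nonzero multiple of the differential of the smoothing parameter, because $\eta$ does not vanish at the node \cite[Chapter III]{Fay}. So the intersection is transversal. The component contributes $\xi_*\pi^*(2[\Bb_2])$, which gives the last term.
\end{proof}

As a check, we evaluate the corollary on the test surfaces of \cite{FP}. On $\Sigma_1$ only $\delta_0^2=16$ contributes, and we get $30$. On $\Sigma_2$ every term vanishes. On $\Sigma_8$ we have $\lambda_1^2=0$, $\lambda_1\delta_0=-2$, $\delta_0^2=-48$ and $\delta_{00}=-24$, while the class pushed forward by $\xi$ has degree $18$. The total is $75-90+57-18=24$. These are the three numbers of bielliptic fibres counted in \cite{FP}.

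Van Zelm \cite{vZ} proved that the class $B=[\mathcal{B}_{12}]\in H^{22}(\M_{12})$ is not tautological. In particular $B\neq0$, and Theorem \ref{main} has no analogue in genus $12$. In genus $13$ the class vanishes on $\M_{13}$ \cite{GGI}, but the obstruction reappears on the boundary. Let $\pi$ now denote the forgetful map $\Mb_{12,2}\to\Mb_{12}$.

\begin{proposition}
On $\Mi_{13}$, the class $[\Bb_{13}]+\frac1{24}\iota_{1*}\pi^*[\Bb_{12}]$ is tautological, and $[\Bb_{13}]$ is not.
\end{proposition}

\begin{proof}
The constant term of $M_{13}/\Delta^2$ vanishes. Pull this relation back to $\Mi_{13}$. By Theorem \ref{main}, the formula for $[\Bb_2]$ and Proposition \ref{torelli}, all its terms are tautological except possibly $C_{13,2}+\frac1{24}D_1C_{12,2}$. This proves the first claim.

Tautological classes of codimension $12$ vanish on $\M_{12,2}$ \cite{Io}. So if $[\Bb_{13}]$ were tautological, pulling back by $\iota_1$ would give $(\psi_1+\psi_1')B=0$ on $\M_{12,2}$. On the fibre square of the universal curve over $\M_{12}$, the class $(\psi_1+\psi_1')B$ would then be the push-forward of a class $\beta$ from the diagonal. Projecting to one factor gives $\beta=22B$. Restricting to the diagonal then gives $2\psi B=-22\psi B$. So $\psi B=0$, and pushing forward to $\M_{12}$ gives $B=0$, a contradiction.
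\end{proof}

\end{document}
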